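\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NEnd}{NEnd}
\DeclareMathOperator{\JF}{JF}
\DeclareMathOperator{\GenJF}{GenJF}
\DeclareMathOperator{\GenRep}{GenRep}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\bdim}{\mathbf{dim}}
\DeclareMathOperator{\brk}{\mathbf{rk}}
\newcommand{\fk}{\Bbbk}
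\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bd}{\mathbf d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\sN}{\mathsf N}
\newcommand{\sP}{\mathsf P}
\newcommand{\x}{\mathsf x}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}

\title{Canonical Jordan recoverability via the Tits form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garver, Patrias, and Thomas showed that certain representations of Dynkin quivers, associated to a minuscule vertex, can be canonically recovered from the Jordan form of a generic nilpotent endomorphism. For an arbitrary quiver, we show that a representation can be recovered in this way if and only if its number of indecomposable summands equals the sum of the values of the Tits form on the columns of its Jordan form data. We prove a Greene--Kleitman formula for this data in all types, and deduce that a subcategory with finitely many indecomposables is canonically Jordan recoverable if and only if one identity of Newton polyhedra holds. An example in type $E_7$ shows that it is not enough to test multiplicity-free representations. For Dynkin quivers, we also classify the extension-closed subcategories which are Jordan recoverable, and we extend the bijection with reverse plane partitions from minuscule vertices to all faces of the positive root polytope which avoid the origin.
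\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Recovering a representation from its generic Jordan form}

Let $Q$ be a finite quiver with vertices $1,\dots,n$. Loops and oriented cycles are allowed. We work with finite-dimensional representations over an algebraically closed field $\fk$, and all subcategories are full and closed under isomorphisms, direct sums, and direct summands.

A nilpotent endomorphism $N$ of a representation $X$ has a Jordan form at each vertex, and so determines an $n$-tuple of partitions $\JF(N)$. The value taken for generic $N$ is the \emph{Jordan form data} $\GenJF(X)$ introduced by Garver, Patrias, and Thomas \cite{GPT}. In the other direction, given an $n$-tuple of partitions $\bl=(\lambda^1,\dots,\lambda^n)$, fix nilpotent operators $\phi_i$ of Jordan form $\lambda^i$ on vector spaces $W_i$. The representations on the spaces $W_i$ which have $\phi=(\phi_i)$ as an endomorphism form a vector space $\rep_\bl(Q)$.

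We call $X$ \emph{canonically recoverable} if the representations in a dense open subset of $\rep_{\GenJF(X)}(Q)$ are isomorphic to $X$. Following \cite{GPT}, a subcategory is \emph{canonically Jordan recoverable} if all its objects have this property. It is \emph{Jordan recoverable} if it satisfies the weaker condition that $\GenJF$ distinguishes its isomorphism classes.

Write $\cC_{Q,m}$ for the subcategory generated by the indecomposables which are nonzero at the vertex $m$. The main theorem of \cite{GPT} says that $\cC_{Q,m}$ is canonically Jordan recoverable when $Q$ is Dynkin and $m$ is minuscule, meaning that no indecomposable has dimension greater than $1$ at $m$. Dequ\^ene \cite{DeqA} subsequently answered the following question in type $A$.

\begin{question}\label{question}
Which subcategories of $\rep Q$ are canonically Jordan recoverable?
\end{question}

We give an answer for every quiver. The Tits form of $Q$ is
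$$q(\beta)=\sum_i\beta(i)^2-\sum_{i\to j}\beta(i)\beta(j),$$
where the second sum is over the arrows. For $k\geq1$, the $k$-th \emph{column} of $\bl$ is the vector $\beta_k\in\NN^n$ whose $i$-th entry is the number of parts of $\lambda^i$ of size at least $k$. Set
$$q(\bl)=\sum_{k\geq1}q(\beta_k).$$
Finally, let $s(X)$ be the number of indecomposable summands of $X$, counted with multiplicity.

\begin{theorem}\label{th-main}
Let $X$ be a representation of an arbitrary quiver $Q$, and let $\bl=\GenJF(X)$. The points of $\rep_\bl(Q)$ isomorphic to $X$ form a locally closed subset of codimension
$$\delta(X):=s(X)-q(\bl).$$
In particular, $q(\bl)\leq s(X)$, with equality if and only if $X$ is canonically recoverable.
\end{theorem}

\begin{example}\label{ex-intro}
Let $Q$ be the $D_4$ quiver with arrows from $2$, $3$, and $4$ to $1$. We denote indecomposables by their dimension vectors. Take $X=1100\oplus1010\oplus1111$. A generic nilpotent endomorphism maps each of the first two summands injectively to the third, so
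$$\GenJF(X)=((2,1),(2),(2),(1)).$$
The columns are the roots $2111$ and $1110$. Thus $\delta(X)=3-2=1$, and $X$ is not canonically recoverable.
\end{example}

\subsection{A finite criterion for subcategories}

Let $T=M_1\oplus\dots\oplus M_r$ be a sum of pairwise non-isomorphic indecomposables. The objects of the subcategory $\add T$ are the sums $X_c=\bigoplus_lM_l^{c_l}$ with $c\in\NN^r$. Theorem \ref{th-main} imposes one condition for each $c$, and we now combine these into a single condition. Every subcategory is a union of subcategories of the form $\add T$, and in Dynkin type every subcategory is itself of this form.

Let $e_l\in\End(T)$ be the projection onto $M_l$, and let $b_1,\dots,b_h$ be a basis of $\rad\End(T)$. Using indeterminates $z=(z_1,\dots,z_r)$ and $y=(y_1,\dots,y_h)$, put
$$D=z_1e_1+\dots+z_re_r+y_1b_1+\dots+y_hb_h.$$
Let $D_i$ be the matrix by which $D$ acts at vertex $i$, and let $d_i=\dim T_i$ be its size.

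For a matrix $H$ over $\fk[z,y]$, let $\sN_p(H)\subset\RR^r$ be the \emph{Newton polyhedron} of its $p\times p$ minors with respect to $z$. This is the convex hull of the sets $v+\RR^r_{\geq0}$, taken over all $v$ such that some monomial $z^vy^w$ occurs in one of these minors. (The empty minor is $1$.) Define
$$\sN_{ij}=\sN_{d_id_j}\big(\,[\,D_i\otimes I_{d_j}\ \ \ I_{d_i}\otimes D_j\,]\,\big),\qquad \sN_0=(1,\dots,1)+\RR^r_{\geq0}.$$

\begin{theorem}\label{th-newton}
Let $Q$ be an arbitrary quiver, and let $T$ be as above.
\begin{enumerate}
\item For $c\in\NN^r$, the partition $\GenJF(X_c)^i$ has at most $d_i$ parts. If it is padded with zeros to have $d_i$ parts, then the sum of the $p$ smallest is
$$\min\{c\cdot v: v\in\sN_p(D_i)\}.$$
\item The subcategory $\add T$ is canonically Jordan recoverable if and only if we have the equality of Minkowski sums
\begin{equation}\label{eq-mink}
\sum_i\sN_{ii}=\sN_0+\sum_{i\to j}\sN_{ij}.
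\end{equation}
\end{enumerate}
\end{theorem}

\begin{example}
Let $Q=1\to2$ and let $T=S_1\oplus S_2$ be the sum of the simples. Then $D_1=(z_1)$ and $D_2=(z_2)$. The left side of (\ref{eq-mink}) has the single vertex $(1,1)$, while the right side has vertices $(2,1)$ and $(1,2)$. So $\add T$ is not canonically Jordan recoverable. In fact $\delta(X_c)=\min(c_1,c_2)$.
\end{example}

\subsection{The role of multiplicities}

In type $A$, Dequ\^ene's theorem shows that it is enough to examine sums of two indecomposables. This is no longer so in type $D_4$, as we will see by returning to Example \ref{ex-intro}. One might still hope that in Dynkin type it is enough to examine the \emph{multiplicity-free} objects, those $X_c$ with all $c_l\leq1$. This is also false.

\begin{theorem}\label{th-e7}
There are a quiver $Q$ of type $E_7$ and a subcategory $\cC\subset\rep Q$ with four indecomposables, such that every multiplicity-free object of $\cC$ is canonically recoverable, but $\cC$ is not canonically Jordan recoverable.
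\end{theorem}

Theorem \ref{th-newton} is a finite test which applies to every subcategory in Dynkin type. It is not a list of the maximal canonically Jordan recoverable subcategories, and we do not give such a list in types $D$ and $E$. There are, however, two large classes of subcategories for which our answer can be read off from the root system.

\subsection{Reverse plane partitions}

Call a linear form $\omega:\RR^n\to\RR$ \emph{admissible} if $\omega(\beta)\leq q(\beta)$ for all $\beta\in\NN^n$. Let $\cC_\omega$ be the subcategory generated by the indecomposables $M$ with $\omega(\bdim M)=1$, and let
$$\cB_\omega=\{\beta\in\NN^n:\omega(\beta)=q(\beta)\},$$
ordered componentwise. A \emph{reverse plane partition} on a poset is an order-reversing map to $\NN$.

\begin{theorem}\label{th-rpp}
\begin{enumerate}
\item For any quiver and any admissible $\omega$, the subcategory $\cC_\omega$ is canonically Jordan recoverable.
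\item If $Q$ is Dynkin, then $\omega$ is admissible if and only if $\omega(\alpha)\leq1$ for every positive root $\alpha$.
\item If $Q$ is Dynkin and $\omega$ is admissible, then $\cB_\omega$ is a finite distributive lattice. Let $\sP_\omega$ be its poset of join-irreducible elements. For $X\in\cC_\omega$, let $\beta_1,\beta_2,\dots$ be the columns of $\GenJF(X)$, and define
$$\rho(X)(\x)=\#\{k:\x\leq\beta_k\}\qquad(\x\in\sP_\omega).$$
Then $\rho$ is a bijection from the isomorphism classes in $\cC_\omega$ to the reverse plane partitions on $\sP_\omega$.
\end{enumerate}
\end{theorem}

In Dynkin type, the nonzero subcategories $\cC_\omega$ therefore correspond to the faces avoiding the origin of the \emph{positive root polytope}, the convex hull of $0$ and the positive roots.

For instance, let $m$ be \emph{any} vertex, let $\theta$ be the highest root, and take $\omega(\beta)=\beta(m)/\theta(m)$. We find that the indecomposables of largest possible dimension at $m$ generate a canonically Jordan recoverable subcategory. This holds in every Dynkin type, including $E_8$. When $m$ is minuscule, it is the theorem of \cite{GPT}.

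\subsection{Extension-closed subcategories}

\begin{theorem}\label{th-ext}
Let $Q$ be a Dynkin quiver, and let $\cC\subset\rep Q$ be closed under extensions. The following are equivalent:
\begin{enumerate}
\item $\cC$ is canonically Jordan recoverable;
\item $\cC$ is Jordan recoverable;
\item there are no indecomposables $U,V\in\cC$ such that $\bdim U+\bdim V$ is a root.
\end{enumerate}
\end{theorem}

One ingredient of the proof also shows that neither hypothesis in the theorem of \cite{GPT} can be weakened for the categories $\cC_{Q,m}$.

\begin{corollary}\label{cor-converse}
Let $Q$ be a connected quiver. Then $\cC_{Q,m}$ is Jordan recoverable if and only if $Q$ is Dynkin and $m$ is minuscule.
\end{corollary}

\subsection{Connections to previous work}{\ }

\subsubsection{Jordan recoverability}
Dequ\^ene \cite{DeqA} proved that a subcategory in type $A$ is canonically Jordan recoverable exactly when no two of its indecomposables are supported on adjacent intervals. Dequ\^ene and Roy \cite{DR} related the maximal such subcategories to tilting theory, and Dequ\^ene \cite{DeqG} treated analogues of $\cC_{Q,m}$ for gentle algebras. The proofs in \cite{GPT} and \cite{DeqA} follow Jordan forms through a sequence of reflection functors. We use neither reflection functors nor the classification of minuscule posets, and we recover both theorems in Section \ref{sec-special}.

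\subsubsection{Counting pairs}
Theorem \ref{th-main} comes from computing in two ways the dimension of a variety of pairs consisting of a representation and a nilpotent endomorphism. The method goes back to Steinberg's interpretation of the Robinson--Schensted correspondence \cite{St}; see \cite{KT} for a related count over finite fields. The quantity $q(\bl)$ is familiar as an exponent in Hua's formula for Kac polynomials \cite{Hua}.

\subsubsection{Greene--Kleitman invariants}
Gansner \cite{Ga} used minors to compute the Jordan form of a generic nilpotent element of an incidence algebra. This gives the Greene--Kleitman formula for $\GenJF$ in type $A$ found in \cite[Section 6]{GPT}, where it is remarked that there is no obvious analogue in other types. Theorem \ref{th-newton}(1) is such an analogue, with exponents of monomials taking the place of unions of chains.

\section{Quiver representations}

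In this section, we fix notation and prove Theorem \ref{th-main}, together with a version for Jordan forms which are not generic. For background on quivers, see \cite{ASS}.

\subsection{Representation spaces}

For $\bd\in\NN^n$, the group $G=\prod_iGL(\bd(i))$ acts on the space $\rep(Q,\bd)$ of representations of dimension vector $\bd$. The orbit $\cO_X$ of $X$ is locally closed, of dimension $\dim G-\dim\End(X)$. Its codimension is thus $\dim\End(X)-q(\bd)$. We say that $Y$ \emph{degenerates} to $X$ if $\cO_X\subset\overline{\cO_Y}$. A \emph{brick} is a representation whose endomorphisms are all scalars.

We use the following standard facts about a Dynkin quiver. The form $q$ is positive definite. Taking dimension vectors is a bijection from the indecomposables to the positive roots, and we write $M_\gamma$ for the indecomposable corresponding to $\gamma$. Each $M_\gamma$ is a brick, so its orbit is dense. There is no oriented cycle of nonzero non-isomorphisms between indecomposables.

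\subsection{Nilpotent endomorphisms}

Let $X=\bigoplus_lM_l^{c_l}$ with the $M_l$ indecomposable and pairwise non-isomorphic. Then
$$\End(X)/\rad\End(X)\simeq\prod_l\operatorname{Mat}_{c_l}(\fk).$$
An endomorphism is nilpotent if and only if its image in this product is nilpotent. The nilpotent matrices in $\operatorname{Mat}_c(\fk)$ form an irreducible variety of codimension $c$. Hence the variety $\NEnd(X)$ of nilpotent endomorphisms is irreducible, and
\begin{equation}\label{eq-nend}
\dim\NEnd(X)=\dim\End(X)-s(X).
\end{equation}

For a morphism $f$, write $\brk f$ for the vector of its ranks at the vertices. The columns of $\JF(N)$ are
\begin{equation}\label{eq-columns}
\beta_k=\brk N^{k-1}-\brk N^k,
\end{equation}
and their sum is $\bdim X$. All these ranks attain their maximum simultaneously on a dense open subset of $\NEnd(X)$. Thus, as shown in \cite[Section 2]{GPT}, $\GenJF(X)$ is well defined, and it is the largest value of $\JF$ in dominance order at each vertex.

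Let $R=\fk[[t]]$. For a partition $\lambda$, put $V_\lambda=\bigoplus_aR/t^{\lambda_a}$, and let $\lambda'$ be the conjugate partition. Define
\begin{equation}\label{eq-pairing}
\langle\lambda,\mu\rangle=\sum_k\lambda'_k\mu'_k=\dim\Hom_R(V_\lambda,V_\mu)=\dim(V_\lambda\otimes_RV_\mu).
\end{equation}
All three expressions equal $\sum_{a,b}\min(\lambda_a,\mu_b)$. It follows that
\begin{equation}\label{eq-qlambda}
\dim\rep_\bl(Q)=\sum_{i\to j}\langle\lambda^i,\lambda^j\rangle,\qquad q(\bl)=\sum_i\langle\lambda^i,\lambda^i\rangle-\sum_{i\to j}\langle\lambda^i,\lambda^j\rangle.
\end{equation}

\subsection{The dimension count}

Write $\NEnd_\bl(X)$ for the locally closed subset of $\NEnd(X)$ on which $\JF(N)=\bl$. It is nonempty exactly when $\cO_X$ meets $\rep_\bl(Q)$.

\begin{proposition}\label{prop-count}
If $\NEnd_\bl(X)$ is nonempty, then
$$\codim_{\rep_\bl(Q)}\big(\cO_X\cap\rep_\bl(Q)\big)=s(X)-q(\bl)+\codim_{\NEnd(X)}\NEnd_\bl(X).$$
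\end{proposition}

\begin{proof}
Let $\mathcal N$ be the $G$-conjugacy class of $\phi$, and consider the $G$-variety
$$Z=\{(x,N)\in\cO_X\times\mathcal N: N\in\End(x)\}.$$
Both projections are equivariant maps onto a single orbit, so each has isomorphic fibres. Write $\kappa$ for the last term in the statement.

The fibres over $\cO_X$ are isomorphic to $\NEnd_\bl(X)$. By (\ref{eq-nend}),
$$\dim Z=\big(\dim G-\dim\End(X)\big)+\big(\dim\End(X)-s(X)-\kappa\big)=\dim G-s(X)-\kappa.$$
The fibre over $\phi\in\mathcal N$ is $\cO_X\cap\rep_\bl(Q)$, and the centralizer of $\phi$ has dimension $\sum_i\langle\lambda^i,\lambda^i\rangle$. So
$$\dim Z=\dim G-\sum_i\langle\lambda^i,\lambda^i\rangle+\dim\big(\cO_X\cap\rep_\bl(Q)\big).$$
Comparing the two expressions and applying (\ref{eq-qlambda}) gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
For $\bl=\GenJF(X)$, the last term in Proposition \ref{prop-count} is zero. A locally closed subset of the vector space $\rep_\bl(Q)$ has codimension zero if and only if it is dense and open.
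\end{proof}

If $Q$ is Dynkin, there are finitely many orbits, so one of them meets $\rep_\bl(Q)$ in a dense open set. As in \cite{GPT}, we denote the corresponding representation by $\GenRep(\bl)$.

\begin{corollary}\label{cor-genrep}
Let $Q$ be Dynkin, and let $Y=\GenRep(\bl)$. Then $s(Y)\leq q(\bl)$, with equality if and only if $\GenJF(Y)=\bl$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop-count}, $q(\bl)-s(Y)$ is the codimension of $\NEnd_\bl(Y)$ in the irreducible variety $\NEnd(Y)$.
\end{proof}

\begin{corollary}\label{cor-sufficient}
Let $Q$ be Dynkin. Each of the following conditions implies that a nonzero representation $X$ is canonically recoverable:
\begin{enumerate}
\item some nilpotent endomorphism $N$ of $X$ has $N^{s(X)-1}\neq0$;
\item every $Y$ which degenerates to $X$ has $s(Y)\geq s(X)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\bl=\GenJF(X)$. By Theorem \ref{th-main}, it suffices to show that $q(\bl)\geq s(X)$. In case (1), $\bl$ has at least $s(X)$ nonzero columns, and $q$ is at least $1$ on each. In case (2), $Y=\GenRep(\bl)$ degenerates to $X$, so Corollary \ref{cor-genrep} gives $q(\bl)\geq s(Y)\geq s(X)$.
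\end{proof}

\section{Newton polyhedra}

In this section, we prove Theorem \ref{th-newton}. The idea is to present $X_c$, together with a nilpotent endomorphism, as the cokernel of a matrix over $R$ whose size does not depend on $c$. The multiplicities then appear only as powers of $t$.

\subsection{Presentations}

Put $J=\rad\End(T)$, so that $\End(T)=\fk e_1\oplus\dots\oplus\fk e_r\oplus J$. Fix $c\in\NN^r$, and let $\mathcal D_c$ be the set of endomorphisms of $T\otimes R$ of the form
$$\Delta=\sum_lu_lt^{c_l}e_l+\nu,\qquad u_l\in\fk^\times,\quad\nu\in J\otimes R.$$
We identify $X_c$ with the subrepresentation $\bigoplus_l\bigoplus_{0\leq a<c_l}M_lt^a$ of $T\otimes R$.

\begin{lemma}\label{lem-division}
For $\Delta\in\mathcal D_c$, the cokernel of $\Delta$ is isomorphic to $X_c$ as a representation of $Q$.
\end{lemma}

\begin{proof}
It suffices to show that the morphism of representations
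$$(T\otimes R)\oplus X_c\longrightarrow T\otimes R,\qquad(v,x)\mapsto\Delta v+x,$$
is bijective. The finite filtration of $T$ by the $J^aT$ is stable under each $e_l$, and it induces filtrations on both sides which the morphism respects. On the associated graded spaces, $\nu$ acts by zero. The associated graded map is therefore a direct sum of copies of the maps
$$R\oplus\operatorname{span}_\fk(1,t,\dots,t^{c_l-1})\longrightarrow R,\qquad(v,x)\mapsto u_lt^{c_l}v+x.$$
These are bijective.
\end{proof}

In particular, $\coker\Delta$ is finite-dimensional, so multiplication by $t$ on it gives a nilpotent endomorphism of $X_c$. We write $\JF(\Delta)$ for its Jordan form.

\begin{lemma}\label{lem-attained}
There is some $\Delta\in\mathcal D_c$ with $\JF(\Delta)=\GenJF(X_c)$.
\end{lemma}

\begin{proof}
Choose $N\in\NEnd(X_c)$ of generic Jordan form, whose image $\overline N_l$ in each factor $\operatorname{Mat}_{c_l}(\fk)$ is a single Jordan block. This is possible because each condition holds on a dense open set.

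Modulo radical morphisms, $\Hom(M_l,X_c)$ is $\fk^{c_l}$, and $N$ acts on it by $\overline N_l$. Choose $\iota_l:M_l\to X_c$ representing a cyclic vector for $\overline N_l$. (If $c_l=0$, take $\iota_l=0$.) Let $t$ act on $X_c$ by $N$, and define an $R$-linear morphism
$$\Psi:T\otimes R\to X_c,\qquad xt^a\mapsto N^a\iota_l(x)\quad\text{for }x\in M_l.$$
The restriction $\psi$ of $\Psi$ to $X_c\subset T\otimes R$ is invertible modulo $\rad\End(X_c)$, by the choice of the $\iota_l$. So $\psi$ is an automorphism of the representation $X_c$.

Since $\overline N_l^{\,c_l}=0$, the morphism
$$\nu_l=\psi^{-1}N^{c_l}\iota_l:M_l\to X_c\subset T\otimes R$$
is radical. We may therefore view it as an element of $Je_l\otimes R$. Then $\Delta=\sum_l(t^{c_l}e_l-\nu_l)$ belongs to $\mathcal D_c$, and $\Psi\Delta=0$. So $\Psi$ induces an $R$-linear surjection $\coker\Delta\to X_c$. It is an isomorphism, because the dimensions agree by Lemma \ref{lem-division}. Hence $\JF(\Delta)=\JF(N)$.
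\end{proof}

\subsection{Valuations of minors}

For a Newton polyhedron $\sN$ and $c\in\RR^r_{\geq0}$, write $h_\sN(c)=\min\{c\cdot v:v\in\sN\}$. This function is concave and piecewise linear in $c$, and it is additive under Minkowski sums. Its values on $\NN^r$ determine $\sN$, since $\sN$ is a rational polyhedron with recession cone $\RR^r_{\geq0}$.

The elements of $\mathcal D_c$ are obtained from $D$ by substituting $u_lt^{c_l}$ for $z_l$, and elements of $R$ for the $y$ variables. Let $H$ be a matrix over $\fk[z,y]$ with some nonzero $p\times p$ minor. After any such substitution, all $p\times p$ minors of $H$ have $t$-adic valuation at least $h_{\sN_p(H)}(c)$.

Equality holds for at least one minor if we substitute generic \emph{constants} for $u$ and $y$. Indeed, take a minor containing a monomial $z^vy^w$ with $c\cdot v=h_{\sN_p(H)}(c)$. Distinct monomials in $z,y$ give distinct monomials in $u,y$, so the coefficient of $t^{c\cdot v}$ in this minor is a nonzero polynomial in $u$ and $y$.

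\begin{proof}[Proof of Theorem \ref{th-newton}]
All the polyhedra in the statement are nonempty, since $D$ specializes to the identity. Fix $c$. Choose $\Delta^\circ\in\mathcal D_c$ by substituting generic constants, so that equality holds above for all the finitely many matrices and sizes of minors in the statement.

(1) Let $\Delta\in\mathcal D_c$. By the theory of the Smith normal form, $\JF(\Delta)^i$ has at most $d_i$ parts. After padding, the sum of the $p$ smallest parts is the least valuation of a $p\times p$ minor of $\Delta_i$. This sum is at least $h_{\sN_p(D_i)}(c)$, with equality for $\Delta^\circ$. The partitions $\JF(\Delta)^i$ all have the same size, so in dominance order we have
$$\JF(\Delta)\leq\JF(\Delta^\circ)\leq\GenJF(X_c).$$
By Lemma \ref{lem-attained}, $\JF(\Delta^\circ)=\GenJF(X_c)$. This proves (1).

(2) Let $\bl=\GenJF(X_c)$. The $R$-module $\coker\Delta^\circ_i\otimes_R\coker\Delta^\circ_j$ is presented by the matrix $[\,\Delta^\circ_i\otimes I\ \ I\otimes\Delta^\circ_j\,]$. Its dimension is the least valuation of a maximal minor of that matrix. By (\ref{eq-pairing}), this means that $\langle\lambda^i,\lambda^j\rangle=h_{\sN_{ij}}(c)$. Since $s(X_c)=h_{\sN_0}(c)$, equation (\ref{eq-qlambda}) gives
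\begin{equation}\label{eq-delta}
\delta(X_c)=h_{\sN_0}(c)+\sum_{i\to j}h_{\sN_{ij}}(c)-\sum_ih_{\sN_{ii}}(c).
\end{equation}
This vanishes for all $c\in\NN^r$ if and only if (\ref{eq-mink}) holds. Now apply Theorem \ref{th-main}.
\end{proof}

\begin{remark}
The criterion can also be expressed using finitely many test objects. The normal cones at the vertices of $\sum_i\sN_{ii}$ cover $\RR^r_{\geq0}$. On each of them, the right side of (\ref{eq-delta}) is concave and non-negative, so it vanishes identically once it vanishes at an interior point. It therefore suffices to test $X_c$ for one interior lattice point $c$ of each cone.
\end{remark}

\section{Reverse plane partitions}

In this section, we prove Theorem \ref{th-rpp} and derive a product formula from it. We then identify some special cases.

\subsection{The bijection}

\begin{proof}[Proof of Theorem \ref{th-rpp}]
(1) Let $X\in\cC_\omega$, and let $\beta_1,\beta_2,\dots$ be the columns of $\GenJF(X)$. By Theorem \ref{th-main},
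\begin{equation}\label{eq-squeeze}
s(X)=\omega(\bdim X)=\sum_k\omega(\beta_k)\leq\sum_kq(\beta_k)\leq s(X).
\end{equation}
Equality holds throughout, so $X$ is canonically recoverable.

(2) The condition is necessary because $q(\alpha)=1$ for a root $\alpha$. Conversely, suppose that it holds. Then $\omega(\bdim Y)\leq s(Y)$ for every representation $Y$. Given $\beta\in\NN^n$, take $Y$ to have dense orbit in $\rep(Q,\beta)$. We obtain $\omega(\beta)\leq s(Y)\leq\dim\End(Y)=q(\beta)$.

(3) The set $\cB_\omega$ contains $0$, and it is finite because $q$ is positive definite. Write $\vee$ and $\wedge$ for componentwise maximum and minimum. For non-negative numbers we have
$$\max(a,a')\max(b,b')+\min(a,a')\min(b,b')\geq ab+a'b'.$$
Applying this to each arrow gives
$$q(\beta\vee\gamma)+q(\beta\wedge\gamma)\leq q(\beta)+q(\gamma).$$
The same inequality holds for the non-negative function $q-\omega$, since $\beta\vee\gamma+\beta\wedge\gamma=\beta+\gamma$. So its zero set $\cB_\omega$ is a sublattice of $\NN^n$, and is therefore distributive.

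By Birkhoff's theorem, $\beta\mapsto\{\x\in\sP_\omega:\x\leq\beta\}$ identifies $\cB_\omega$ with the lattice of order ideals of $\sP_\omega$. A reverse plane partition $\rho$ is the same thing as the decreasing, eventually empty sequence of order ideals $\{\x:\rho(\x)\geq k\}$. We must therefore show that taking the columns of $\GenJF$ is a bijection from the isomorphism classes in $\cC_\omega$ to the eventually zero sequences $\beta_1\geq\beta_2\geq\cdots$ in $\cB_\omega$.

The columns lie in $\cB_\omega$ by the equalities in (\ref{eq-squeeze}), and the map is injective by (1). Conversely, any such sequence consists of the columns of some $\bl$. Let $Y=\GenRep(\bl)$. By Corollary \ref{cor-genrep},
$$\omega(\bdim Y)\leq s(Y)\leq q(\bl)=\sum_k\omega(\beta_k)=\omega(\bdim Y).$$
Equality in the first step says that $Y\in\cC_\omega$. Equality in the second says that $\GenJF(Y)=\bl$.
\end{proof}

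Each $\x\in\sP_\omega$ covers a unique element $\x^-$ of $\cB_\omega$. Put $\pi(\x)=\x-\x^-\in\NN^n$.

\begin{corollary}
Let $Q$ be Dynkin and let $\omega$ be admissible. In variables $\xi=(\xi_1,\dots,\xi_n)$, we have
$$\sum_\rho\ \prod_{\x\in\sP_\omega}\xi^{\rho(\x)\pi(\x)}=\prod_\alpha\frac1{1-\xi^\alpha}.$$
The sum is over the reverse plane partitions on $\sP_\omega$, and the product on the right is over the positive roots with $\omega(\alpha)=1$.
\end{corollary}

\begin{proof}
Suppose that the order ideal of $\gamma\in\cB_\omega$ is obtained from that of $\beta$ by adding $\x$. Then $\beta\vee\x=\gamma$ and $\beta\wedge\x=\x^-$, so $\gamma=\beta+\pi(\x)$. By induction, $\beta=\sum_{\x\leq\beta}\pi(\x)$ for every $\beta\in\cB_\omega$. Summing over columns, we get $\bdim X=\sum_\x\rho(X)(\x)\pi(\x)$. Both sides of the identity thus count the isomorphism classes in $\cC_\omega$ by dimension vector.
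\end{proof}

\subsection{Special cases}\label{sec-special}

\begin{example}
Let $m$ be minuscule and let $\omega(\beta)=\beta(m)$, so that $\cC_\omega=\cC_{Q,m}$. If $\varpi_m$ is the fundamental weight, then
$$|\varpi_m-\beta|^2=|\varpi_m|^2+2\big(q(\beta)-\omega(\beta)\big).$$
The vectors of length $|\varpi_m|$ in the coset of $\varpi_m$ modulo the root lattice are the weights of the minuscule representation. So $\beta\mapsto\varpi_m-\beta$ identifies $\cB_\omega$ with this set of weights, and $\sP_\omega$ is the minuscule poset of \cite{Pr}. We recover the recoverability theorem and the bijection of \cite{GPT}.
\end{example}

\begin{example}
In type $A_n$, the indecomposables correspond to intervals $[i,j]$. Consider a family of intervals containing no adjacent pair $[i,j]$, $[j+1,l]$. For $1\leq i\leq n+1$, let $x_i=1$ if $i$ is the left endpoint of an interval in the family, and let $x_i=0$ otherwise. The form $\omega(\beta)=\sum_i(x_i-x_{i+1})\beta(i)$ takes the value $x_i-x_{j+1}$ on $[i,j]$. It is therefore admissible, and it equals $1$ on the family. On the other hand, the sum of two adjacent intervals has $s=2$ and a single column, which is a root, so it has $\delta=1$. This gives Dequ\^ene's theorem \cite{DeqA}.
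\end{example}

\begin{example}
Let $Q$ be a cycle with any orientation, and let $a\neq b$ be vertices. Then
$$q(\beta)=\tfrac12\sum_{i\to j}(\beta(i)-\beta(j))^2\geq\tfrac12\sum_{i\to j}|\beta(i)-\beta(j)|\geq\beta(a)-\beta(b).$$
So the infinitely many indecomposables $M$ with $\dim M_a=\dim M_b+1$ generate a canonically Jordan recoverable subcategory.
\end{example}

\section{Extension-closed subcategories}

In this section, we prove Theorem \ref{th-ext} and Corollary \ref{cor-converse}. Except in the last proof, $Q$ is Dynkin.

\subsection{Degenerations}

We use the following theorem of Bongartz \cite{Bo}; see also \cite{Zw}. If $Y$ degenerates to $X$, then there are representations $Y=Y_0,Y_1,\dots,Y_p=X$ and short exact sequences
$$0\to U_j\to Y_j\to V_j\to0\qquad\text{with}\qquad Y_{j+1}\simeq U_j\oplus V_j.$$
In particular, if $X$ belongs to an extension-closed subcategory, then so does $Y$.

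The next lemma is a known refinement, also due to Bongartz. We include the short deduction.

\begin{lemma}\label{lem-cover}
Suppose that $Y$ degenerates to $X\not\simeq Y$, with no isomorphism class strictly between them. Then $X\simeq U\oplus V\oplus W$ and $Y\simeq E\oplus W$, where $U$ and $V$ are indecomposable and $E$ is an extension of $V$ by $U$.
\end{lemma}

\begin{proof}
By the theorem just quoted, $Y$ is a nonsplit extension of some $V'$ by some $U'$, with $X\simeq U'\oplus V'$. Decompose $U'$ and $V'$ into indecomposables, and choose summands $U$ and $V$ for which the component of the extension class in $\Ext^1(V,U)$ is nonzero. Let $E$ be the middle term of this component, and let $W$ be the sum of the remaining summands.

Rescale all the remaining summands by a parameter which tends to $0$. This shows that $Y$ degenerates to $E\oplus W$. In turn, $E\oplus W$ degenerates to $X$, and it is not isomorphic to $X$ because the extension $E$ is nonsplit. Hence $Y\simeq E\oplus W$.
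\end{proof}

The proof of the following lemma uses the standard discriminant of a representation space; compare \cite{BM}.

\begin{lemma}\label{lem-divisor}
Let $X$ be a decomposable representation whose dimension vector $\gamma$ is a root. Then there are indecomposables $U$ and $V$ such that $U\oplus V$ degenerates to $X$ and $\GenJF(U\oplus V)=\GenJF(M_\gamma)$.
\end{lemma}

\begin{proof}
For $x\in\rep(Q,\gamma)$, consider the linear map
$$\Big(\bigoplus_i\operatorname{Mat}_{\gamma(i)}(\fk)\Big)\Big/\,\fk\cdot\mathrm{id}\longrightarrow\rep(Q,\gamma),\qquad f\mapsto(f_jx_a-x_af_i)_{a:i\to j}.$$
Its source and target have the same dimension, since $q(\gamma)=1$. Its determinant is a polynomial in $x$ which is nonzero exactly when $x$ is a brick. So $X$ lies on a $G$-stable hypersurface.

There are finitely many orbits, so $X$ lies in the closure of an orbit $\cO_Y$ of codimension one. Then $\dim\End(Y)=2$. As indecomposables are bricks, $Y=U\oplus V$ and $\End(Y)=\fk\times\fk$. Neither $Y$ nor $M_\gamma$ has a nonzero nilpotent endomorphism, so the Jordan form data of each consists of the single column $\gamma$.
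\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{th-ext}]
Clearly (1) implies (2).

Suppose that (3) fails, so that $\cC$ contains a decomposable $X$ whose dimension vector $\gamma$ is a root. Take $U\oplus V$ as in Lemma \ref{lem-divisor}. Both $U\oplus V$ and $M_\gamma$ degenerate to $X$, so both belong to $\cC$. They have the same Jordan form data, so (2) fails.

Finally, assume (3). Let $X\in\cC$, and let $Y$ degenerate to $X$. Choose a saturated chain of degenerations from $Y$ to $X$. All its terms belong to $\cC$. By Lemma \ref{lem-cover}, each step from $X$ towards $Y$ replaces two indecomposables of $\cC$ by an extension $E$ of one by the other. By (3), $\bdim E$ is not a root, so $s(E)\geq2$. Hence $s(Y)\geq s(X)$, and Corollary \ref{cor-sufficient}(2) gives (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-converse}]
One direction is the theorem of \cite{GPT}, which we reproved above.

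Suppose that $Q$ is Dynkin and $m$ is not minuscule. Let $\gamma$ be minimal among the positive roots with $\gamma(m)\geq2$, and apply Lemma \ref{lem-divisor} to the semisimple representation of dimension vector $\gamma$. By minimality, $U$ and $V$ have dimension at most $1$ at $m$, so both have dimension exactly $1$. Thus $U\oplus V$ and $M_\gamma$ are non-isomorphic objects of $\cC_{Q,m}$ with the same Jordan form data.

Suppose that $Q$ is not Dynkin. Then it has a subquiver of extended Dynkin type (possibly a loop, and not necessarily full). This subquiver has two non-isomorphic bricks of the same dimension vector, nonzero at each of its vertices. Extend both along a shortest path to $m$ in the underlying graph, using one-dimensional spaces and nonzero maps, and extend by zero elsewhere. The results are non-isomorphic bricks in $\cC_{Q,m}$ with the same dimension vector, and hence with the same Jordan form data.
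\end{proof}

\section{Types $D_4$ and $E_7$}

In this section, we show that several features of the classification in type $A$ do not persist, and we prove Theorem \ref{th-e7}.

\subsection{Type $D_4$}

In type $A$, a subcategory is canonically Jordan recoverable if and only if no nonsplit short exact sequence with end terms in the subcategory has an indecomposable middle term \cite{DeqA,DR}. Both implications fail for the quiver of Example \ref{ex-intro}.

\begin{example}
Every object $1000^a\oplus1111^b$ has a nilpotent endomorphism with a Jordan block of size $a+b$ at vertex $1$. So $\add(1000\oplus1111)$ is canonically Jordan recoverable, by Corollary \ref{cor-sufficient}(1). However, there is a short exact sequence $0\to1000\to2111\to1111\to0$.

On the other hand, $\add(1100\oplus1010\oplus1111)$ is not canonically Jordan recoverable, by Example \ref{ex-intro}. Yet no sum of two or more of these three roots, with repetitions allowed, is a root. Moreover, any two of them generate a canonically Jordan recoverable subcategory. This follows from Theorem \ref{th-rpp}, with $\omega(\beta)$ equal to $\beta(2)$, $\beta(3)$, or $\beta(1)-\beta(4)$.
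\end{example}

In contrast to type $A$, the answer also depends on the orientation.

\begin{example}
Reverse the arrow between $1$ and $2$, and let $X=1100^a\oplus1010^b\oplus1111^c$. The only maps between different indecomposables now go from $1100$ to the other two. Theorem \ref{th-newton}(1) gives
$$\GenJF(X)=\big((a+\max(b,c),\min(b,c)),\ (a+c),\ (\max(b,c),\min(b,c)),\ (c)\big).$$
There are $a+\max(b,c)$ nonzero columns. The first $\min(b,c)$ of them equal $2121$, and $q(2121)=2$. So $q(\GenJF(X))\geq a+b+c$, and for this orientation the same three roots generate a canonically Jordan recoverable subcategory.
\end{example}

\subsection{Type $E_7$}

Let $Q$ be the quiver
$$1\to2\leftarrow3\leftarrow4\leftarrow5\leftarrow6,\qquad4\to7.$$
We define four representations $A$, $L$, $B$, and $F$. In each, the spaces at vertices $5$ and $6$ are subspaces of the space at vertex $4$, and the spaces at vertices $3$, $2$, and $7$ are quotients of it. The table gives the coordinates at vertex $4$, the two subspaces, and the three quotient maps. The arrow $1\to2$ acts as the identity in $A$ and $B$.
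$$
\begin{array}{c|c|c|cc|ccc}
 &\bdim&4&5&6&3&2&7\\\hline
A&1122101&(u,w)&\fk(1,1)&0&(u,w)&u&w\\
L&0123211&(u,w,y)&\{y=0\}&\fk(1,1,0)&(u,w+y)&u&w\\
B&1112211&(u,w)&\fk^2&\fk(1,1)&u&u&w\\
F&0011111&w&\fk&\fk&w&0&w
\end{array}
$$

\begin{lemma}\label{lem-homs}
These four representations are bricks. A morphism between them is determined by its value at vertex $4$. The morphisms between different ones are the following, with arbitrary scalars $f_1,f_2,g_1,h_1,h_2,p_1$:
\begin{align*}
f:A\to L,&\quad(u,w)\mapsto(0,f_2w,f_1(u-w)),\\
g:L\to B,&\quad(u,w,y)\mapsto(g_1u,g_1w),\\
h:A\to B,&\quad(u,w)\mapsto(h_1u,h_2w),\\
p:A\to F,&\quad(u,w)\mapsto p_1w.
\end{align*}
All other morphisms between different ones are zero.
\end{lemma}

\begin{proof}
The value at vertex $4$ determines the values at vertices $2,3,5,6,7$. It then determines the value at vertex $1$, since the arrow $1\to2$ is always injective.

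An endomorphism of $A$ or $B$ preserves three lines in $\fk^2$, so it is a scalar. An endomorphism of $L$ preserves the three coordinate planes and the lines spanned by $(1,1,0)$ and $(0,1,-1)$, so it is a scalar too. The claim for $F$ is clear.

A morphism $A\to L$ vanishes at vertex $2$, since $L_1=0$. So its image at vertex $4$ lies in $\{u=0\}$. It must also send $(1,0)$ into $\{w=0\}$ and $(1,1)$ into $\{y=0\}$, which gives $f$. Vertices $2$ and $7$ force a morphism from $L$ or $A$ to $B$ to have the form $(h_1u,h_2w)$. For $L$, vertex $6$ also forces $h_1=h_2$. Vertex $7$ forces any morphism to $F$ to be a multiple of $w$, and $w$ factors through vertex $3$ for $A$, but not for $L$ or $B$. In each case the remaining conditions hold automatically.

A morphism from $F$ to $L$ or $B$ has image in the line at vertex $6$, and must vanish at vertex $2$, so it is zero. The remaining spaces of morphisms vanish because there are no oriented cycles of nonzero non-isomorphisms.
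\end{proof}

\begin{proof}[Proof of Theorem \ref{th-e7}]
Let $T=A\oplus L\oplus B\oplus F$ and $\cC=\add T$. For generic morphisms, Lemma \ref{lem-homs} gives
$$\brk g=0112211,\quad\brk p=0011101,\quad\brk gf=0001101,\quad\brk(f,p)=0022101.$$
Moreover, $(h,p):A\to B\oplus F$ is injective, and $gf$ factors through the image of $p$. We compute columns using (\ref{eq-columns}).

\emph{The object $T$.} A generic nilpotent endomorphism $N$ has components $f,g,h,p$, and $N^3=0$. The map $g$ is surjective at every vertex except $1$, where $h$ is surjective and $(f,p)$ is zero. Thus
$$\brk N=\bdim B+\brk(f,p)=1134312,\qquad\brk N^2=\brk gf=0001101.$$
Since $\bdim T=2368634$, the columns are
$$1234322,\qquad1133211,\qquad0001101.$$
The values of $q$ on them are $1$, $2$, and $1$. So $\delta(T)=0$.

\emph{The proper summands of $T$.} Corollary \ref{cor-sufficient}(1) applies to the four indecomposables, to the four pairs joined by a nonzero morphism, and to $A\oplus L\oplus B$. The five remaining nonzero summands are listed below. Each has $s(X)-1$ nonzero columns, and $q$ takes the value $2$ on the column shown.
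$$
\begin{array}{c|ccccc}
X&L\oplus F&B\oplus F&A\oplus L\oplus F&A\oplus B\oplus F&L\oplus B\oplus F\\\hline
k&1&1&2&1&1\\
\beta_k&0134322&1123322&0022101&1123322&1134322
\end{array}
$$
In each case $q(\GenJF(X))\geq s(X)$. So every multiplicity-free object of $\cC$ is canonically recoverable.

\emph{The object $T\oplus F$.} Up to conjugation, a generic nilpotent endomorphism $N$ consists of $f,g,h,p$ on $T$, the identity map from the first copy of $F$ to the second, and a map from $A$ to the second copy. Then $N^3=0$, and
$$\brk N=1134312+\bdim F=1145423,\qquad\brk N^2=\brk(gf,p)=\brk p=0011101.$$
Since $\bdim(T\oplus F)=2379745$, the columns are
$$1234322,\qquad1134322,\qquad0011101.$$
The values of $q$ on them are again $1$, $2$, and $1$, but now there are five summands. So $\delta(T\oplus F)=1$, and $\cC$ is not canonically Jordan recoverable by Theorem \ref{th-main}.
\end{proof}

\begin{thebibliography}{99}

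\bibitem{ASS}
I.~Assem, D.~Simson, and A.~Skowro\'nski, \emph{Elements of the representation theory of associative algebras, Vol.~1}, Cambridge University Press, 2006.

\bibitem{Bo}
K.~Bongartz, On degenerations and extensions of finite dimensional modules, \emph{Adv. Math.} 121 (1996), 245--287.

\bibitem{BM}
R.-O.~Buchweitz and D.~Mond, Linear free divisors and quiver representations, in \emph{Singularities and computer algebra}, Cambridge University Press, 2006.

\bibitem{DeqG}
B.~Dequ\^ene, Jordan recoverability of some subcategories of modules over gentle algebras, \emph{J. Pure Appl. Algebra} 228 (2024), 107446.

\bibitem{DeqA}
B.~Dequ\^ene, Canonically Jordan recoverable categories for modules over the path algebra of $A_n$ type quivers, arXiv:2308.16626.

\bibitem{DR}
B.~Dequ\^ene and S.~Roy, Exact structures and maximal canonically Jordan recoverable subcategories for modules over type $A$ algebras, arXiv:2509.25012.

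\bibitem{Ga}
E.~R.~Gansner, Acyclic digraphs, Young tableaux and nilpotent matrices, \emph{SIAM J. Algebraic Discrete Methods} 2 (1981), 429--440.

\bibitem{GPT}
A.~Garver, R.~Patrias, and H.~Thomas, Minuscule reverse plane partitions via quiver representations, \emph{Selecta Math. (N.S.)} 29 (2023); arXiv:1812.08345.

\bibitem{Hua}
J.~Hua, Counting representations of quivers over finite fields, \emph{J. Algebra} 226 (2000), 1011--1033.

\bibitem{KT}
S.~N.~Karp and H.~Thomas, $q$-Whittaker functions, finite fields, and Jordan forms, arXiv:2207.12590.

\bibitem{Pr}
R.~A.~Proctor, Bruhat lattices, plane partition generating functions, and minuscule representations, \emph{European J. Combin.} 5 (1984), 331--350.

\bibitem{St}
R.~Steinberg, An occurrence of the Robinson--Schensted correspondence, \emph{J. Algebra} 113 (1988), 523--528.

\bibitem{Zw}
G.~Zwara, Degenerations for modules over representation-finite algebras, \emph{Proc. Amer. Math. Soc.} 127 (1999), 1313--1322.

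\end{thebibliography}

\end{document}
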